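\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{note}{Note}

\newcommand{\e}{\epsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bst}{\boldsymbol{\theta}}
\newcommand{\bsth}{\hat{\boldsymbol{\theta}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Risk Concentration for an\\ Empirical Bayes Estimator of Sparse Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

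\begin{abstract}
The Bernoulli-Gaussian empirical Bayes (eBayes) estimator of a vector in Gaussian noise is revisited. Srinath and Venkataramanan proved exponential concentration for its loss and for its Stein's unbiased risk estimate (SURE). They deduced that SURE reliably chooses between eBayes and soft-thresholding. We give a short proof of these results in which SURE is never expanded.

The only calculation specific to eBayes is a bound on its Jacobian, which is a diagonal matrix plus a matrix of rank at most one. Given this bound, Gaussian concentration controls the loss, and a change of variables controls the difference between SURE and the loss. The same argument covers soft-thresholding. The conclusions are slightly stronger than the original ones: concentration is around the exact risk, and a second moment condition on the signal replaces a fourth moment condition.

\medskip
\noindent\emph{Keywords}: Sparse estimation, Empirical Bayes, Stein's unbiased risk estimate, Concentration inequalities, Change of variables
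\end{abstract}

\section{Introduction}

Suppose that a deterministic vector $\bst\in\R^n$ is to be estimated from
\begin{equation}
\by=\bst+\bw,\qquad \bw\sim\mathcal N(\mathbf 0,\mathbf I).
\end{equation}
An estimator $\bsth$ has loss $L=\norm{\bsth(\by)-\bst}^2$ and risk $R=\ex L$. Neither is observable, so competing estimators are often compared through Stein's unbiased risk estimate $\hat R$ \cite{stein}. Such a comparison is reliable when each $\hat R$ is close to the corresponding $L$ with high probability.

For sparse $\bst$, Srinath and Venkataramanan \cite{SV} compared soft-thresholding with an empirical Bayes (eBayes) estimator. Assume that $\frac1n\sum_i\theta_i^4\le\Lambda$. Their Theorems 1 and 2 provide deterministic numbers $R_1,R_2$, both within $\mathcal O(\sqrt n)$ of the eBayes risk, such that for all $t>0$,
\begin{equation}\label{eq:SV}
\prb\big(|\hat R_{EB}-R_1|\ge nt\big)\le 24e^{-nk\min(t,t^2)},\qquad
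\prb\big(|L_{EB}-R_2|\ge nt\big)\le 10e^{-nk\min(t,t^2)}.
\end{equation}
The constant $k>0$ depends on $\Lambda$ and on the fixed tuning parameter, but not on $n$ or $\bst$. Their Theorem 5 concerns the hybrid estimator, which selects the candidate with the smaller SURE. It gives a bound of the same form on the probability that the hybrid's loss exceeds the smaller of the two losses by $n(t+\kappa_n)$ or more, where $\kappa_n=|R_1-R_2|/n$.

The obstacle is that eBayes learns a scale parameter from the data, so $\hat R_{EB}$ and $L_{EB}$ are sums of dependent terms. In \cite{SV}, SURE is written out and split into eight pieces. The hardest pieces are sandwiched between independent sums, and the resulting biases are bounded separately. The loss needs a further argument of the same kind, and soft-thresholding is treated by other means.

This paper works with the map $\by\mapsto\bsth(\by)$ as a whole. Its contributions are the following.
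\begin{itemize}
\item We show that $L$ and $\hat R$ concentrate around $R$ whenever the estimation error and its Jacobian grow at most linearly with the noise (Lemma \ref{lem:conc}). The proof uses no sums over coordinates and no second derivatives.
\item We check this condition for eBayes by differentiating one scalar function (Lemma \ref{lem:eb}). For soft-thresholding it is immediate.
\item We recover Theorems 1, 2, 4 and 5 of \cite{SV} with $R_1=R_2=R$, with $\kappa_n=0$, with prefactor $2$, and under a weaker moment assumption. (Theorem 3 of \cite{SV} is quoted there from \cite{DJ}, and is not needed here.)
\end{itemize}
Secs.~\ref{sec:eb} and \ref{sec:sure} define the estimators, Sec.~\ref{sec:main} derives the theorems from the two lemmas, and Sec.~\ref{sec:proofs} proves the lemmas.

\subsection{Related Work}

For soft-thresholding, SURE is a sum of independent bounded variables, and its concentration was obtained by Donoho and Johnstone \cite{DJ}. Zhang and Bhattacharya \cite{ZB} studied SURE for a wider class of spike-and-slab priors; a comparison with \eqref{eq:SV} is given in \cite[Note 1]{SV}. From \cite{SV} we keep two standard steps: restricting to an event on which a chi-squared variable is not too large, and integrating a tail bound to compare a centering constant with the mean.

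Bellec and Zhang \cite{BZ} write $\hat R-L$ as a Gaussian divergence $\bw^Th(\bw)-\dv h(\bw)$, as we do in \eqref{eq:identity}. They compute its variance and derive oracle inequalities for SURE-based selection among Lipschitz estimators. Barnhard \cite{barnhard} obtains oracle inequalities under polynomial growth conditions, for estimators that may have trained parameters. The idea of analyzing SURE through the regularity of the whole estimator is therefore not new.

The change of variables we use is the finite-dimensional case of Ramer's formula \cite{ramer,UZ}. Chen, Chewi, Lu and Zhang \cite[Appendix]{CCLZ} use it to bound the tails of the Gaussian divergence of a vector field with bounded derivative. Lemma \ref{lem:div} is the same argument carried out on a ball, and we claim no novelty for the method. It matters here that the step size is limited only by the operator norm of the Jacobian. The main divergence inequality of \cite{CCLZ} involves the Hilbert--Schmidt norm, and would give an exponent of order $\sqrt n\,t$ where \eqref{eq:SV} requires $n\min(t,t^2)$.

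\medskip
\emph{Notation}: $\norm{\cdot}$ is the Euclidean norm of a vector or the operator norm of a matrix. The Jacobian of $f$ is $Df$, and $\dv f$ is its trace. For a given $n$, we write $X\in\T(k)$ if the random variable $X$ satisfies
\begin{equation}
\prb(|X|\ge nt)\le 2e^{-nk\min(t,t^2)}\quad\text{for all }t>0.
\end{equation}

\section{Empirical Bayes Estimator}\label{sec:eb}

Fix a mixture weight $\e\in(0,1]$. As in the theorems of \cite{SV}, the location parameter of the prior is zero. For $d\ge1$, the posterior mean under the prior $(1-\e)\delta_0+\e\,\mathcal N(0,d-1)$, given an observation $x$, is $x\,m(x,d)$, where
\begin{equation}\label{eq:m}
m(x,d):=\frac{a}{1+ce^{-ax^2/2}},\qquad a:=1-\frac1d,\qquad c:=\frac{1-\e}{\e}\sqrt d.
\end{equation}
The eBayes estimator substitutes a moment estimate for $d$:
\begin{equation}\label{eq:eb}
\hat\theta_{EB,i}(\by):=y_i\,m(y_i,d_\by),\qquad
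d_\by:=1+\frac1\e\Big(\frac{\norm{\by}^2}{n}-1\Big)_+ .
\end{equation}

\section{Risk Estimates and the Hybrid Estimator}\label{sec:sure}

The SURE of a locally Lipschitz estimator $\bsth$ is defined for almost every $\by$ by
\begin{equation}\label{eq:sure}
\hat R:=-n+\norm{\by-\bsth(\by)}^2+2\dv\bsth(\by).
\end{equation}
For eBayes, the divergence includes the dependence of $d_\by$ on $\by$, so no term is neglected. We regard the estimation error as a function of the noise, and set
\[
f(\bw):=\bsth(\bst+\bw)-\bst,\qquad h(\bw):=\bw-2f(\bw).
\]
Substituting $\by-\bsth(\by)=\bw-f(\bw)$ in \eqref{eq:sure} gives
\begin{equation}\label{eq:identity}
L=\norm{f(\bw)}^2,\qquad \hat R-L=\bw^Th(\bw)-\dv h(\bw).
\end{equation}

Soft-thresholding at level $\lambda>0$ is $\hat\theta_{ST,i}:=\operatorname{sign}(y_i)(|y_i|-\lambda)_+$. The hybrid estimator $\bsth_H$ equals $\bsth_{EB}$ if $\hat R_{EB}\le\hat R_{ST}$, and $\bsth_{ST}$ otherwise. Subscripts on $L$, $R$ and $\hat R$ indicate the estimator.

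\section{Main Results}\label{sec:main}

\subsection{Concentration for the Empirical Bayes Estimator}

\textbf{Assumption B}: $\frac1n\norm{\bst}^2\le\beta^2$ for a constant $\beta\ge0$.

\medskip
By the Cauchy--Schwarz inequality, the assumption $\frac1n\sum_i\theta_i^4\le\Lambda$ of \cite{SV} implies Assumption B with $\beta=\Lambda^{1/4}$.

\begin{thm}\label{thm:eb}
There is a constant $k>0$, depending only on $\beta$ and $\e$, such that for every $n$, every $\bst\in\R^n$ satisfying Assumption B, and every $t>0$,
\begin{align}
\prb\Big(\frac1n\big|\hat R_{EB}-R_{EB}\big|\ge t\Big)&\le2e^{-nk\min(t,t^2)},\\
\prb\Big(\frac1n\big|L_{EB}-R_{EB}\big|\ge t\Big)&\le2e^{-nk\min(t,t^2)}.
\end{align}
\end{thm}

The proof goes through the following growth condition.

\begin{defn}
Let $M\ge1$ and $r=r(\bw):=\max\{1,\norm{\bw}/(2\sqrt n)\}$. An estimator is \emph{$M$-regular at $\bst$} if it is locally Lipschitz and
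\begin{equation}\label{eq:regular}
\norm{f(\bw)}\le Mr\sqrt n,\qquad \norm{Df(\bw)}\le Mr\qquad\text{for almost every }\bw.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:eb}
Under Assumption B, $\bsth_{EB}$ is $M$-regular at $\bst$ with $M=3(\beta+2)\e^{-5/2}$.
\end{lemma}

\begin{lemma}\label{lem:conc}
If an estimator is $M$-regular at $\bst$, then $\hat R-L$, $L-R$ and $\hat R-R$ belong to $\T(k)$, where $k>0$ depends only on $M$.
\end{lemma}

The lemmas are proved in Secs.~\ref{sec:proof_eb} and \ref{sec:proof_conc}. Together they give Theorem \ref{thm:eb}, and hence \eqref{eq:SV} with $R_1=R_2=R_{EB}$. The particular $R_1$ and $R_2$ constructed in \cite{SV} are discussed in Note \ref{note:centers}.

\subsection{Concentration for the Soft-Thresholding Estimator}

\begin{thm}\label{thm:st}
For every $n$ and every $\bst\in\R^n$, both $\hat R_{ST}-R_{ST}$ and $L_{ST}-R_{ST}$ belong to $\T(k)$, where $k>0$ depends only on $\lambda$. Under Assumption B, $k$ can instead be chosen to depend only on $\beta$.
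\end{thm}

\begin{proof}
The map $f$ is $1$-Lipschitz, and $|f_i(\mathbf 0)|=\min(\lambda,|\theta_i|)$. Hence $\norm{f(\bw)}\le\norm{\bw}+\min(\lambda\sqrt n,\norm{\bst})$. So $\bsth_{ST}$ is $(2+\lambda)$-regular at every $\bst$, and $(2+\beta)$-regular under Assumption B. Apply Lemma \ref{lem:conc}.
\end{proof}

\subsection{Loss and Risk of the Hybrid Estimator}

Let $L_{\min}:=\min(L_{EB},L_{ST})$.

\begin{thm}\label{thm:hybrid}
Under Assumption B, there are constants $k,C>0$, depending only on $\beta$ and $\e$, such that for every $t>0$,
\begin{equation}
\prb\Big(\frac{L_H}{n}\ge\frac{L_{\min}}{n}+t\Big)\le2e^{-nk\min(t,t^2)}.
\end{equation}
Moreover,
\begin{equation}
\frac{R_H}{n}\le\frac{\ex L_{\min}}{n}+\frac{C}{\sqrt n}\le\frac{\min(R_{EB},R_{ST})}{n}+\frac{C}{\sqrt n}.
\end{equation}
\end{thm}

\begin{proof}
The selected estimator has the smaller SURE, so almost surely
\[
0\le L_H-L_{\min}\le|\hat R_{EB}-L_{EB}|+|\hat R_{ST}-L_{ST}|.
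\]
Both estimators are $M$-regular with the $M$ of Lemma \ref{lem:eb}, so Lemma \ref{lem:conc} applies to both terms on the right. The tail and the mean of their sum are bounded by the elementary Lemma \ref{lem:tails}(b),(c) below.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Mathematical Preliminaries}

The proofs rely on two textbook facts.

\begin{fact}[Gaussian concentration {\cite[Thm.~5.6]{BLM}}]\label{fact:gauss}
If $F:\R^n\to\R$ is $A$-Lipschitz, then $\prb(|F(\bw)-\ex F(\bw)|\ge u)\le2e^{-u^2/(2A^2)}$ for all $u>0$.
\end{fact}

\begin{fact}[Change of variables {\cite[Sec.~3.3]{EG}}]\label{fact:cov}
If $B\subset\R^n$ is a closed ball, $T:B\to\R^n$ is Lipschitz and injective, and $g\ge0$ is continuous, then $\int_B(g\circ T)\,|\det DT|=\int_{T(B)}g$.
\end{fact}

Recall also that a locally Lipschitz map is differentiable almost everywhere, and that it is $A$-Lipschitz on a ball if and only if its Jacobian has norm at most $A$ almost everywhere on that ball. The first lemma collects routine properties of the tail bound.

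\begin{lemma}\label{lem:tails}
\textup{(a)} If $\prb(|X|\ge nt)\le4e^{-nk\min(t,t^2)}$ for all $t>0$, then $X\in\T(k/2)$.

\textup{(b)} If $X,X'\in\T(k)$, then $|X|+|X'|\in\T(k/8)$.

\textup{(c)} If $X\in\T(k)$, then $\ex|X|\le C\sqrt n$ and $X-\ex X\in\T(k')$, where $C,k'>0$ depend only on $k$.
\end{lemma}

\begin{proof}
For (a), a probability is at most its square root. For (b), take a union bound at level $t/2$ and use (a). For (c),
\[
\ex|X|\le2n\int_0^\infty\big(e^{-nkt^2}+e^{-nkt}\big)\,dt\le C\sqrt n,\qquad C:=\sqrt{\pi/k}+2/k.
\]
Thus $|\ex X|\ge nt$ forces $nt^2\le C^2$. Since $2e^{-1/2}>1$, the constant $\ex X$ belongs to $\T(1/(2C^2))$. Now use (b).
\end{proof}

From here on, $B:=\{\bw:\norm{\bw}\le2\sqrt n\}$. This is the set on which $r=1$.

\begin{lemma}\label{lem:div}
Let $h:B\to\R^n$ be $A$-Lipschitz with $\norm{h}\le A\sqrt n$, and let $Z:=\bw^Th(\bw)-\dv h(\bw)$. Then for all $t>0$,
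\[
\prb(|Z|\ge nt,\ \bw\in B)\le2e^{-nt^2/(8A^2)}.
\]
\end{lemma}

\begin{proof}
Let $|s|\le1/(2A)$. Then $sh$ is a contraction, so $T(\bw):=\bw-sh(\bw)$ is injective on $B$. Each complex eigenvalue $\zeta$ of $sDh$ satisfies $|\zeta|\le|s|A\le\frac12$, so the power series of the logarithm gives $\log|1-\zeta|\ge-\operatorname{Re}\zeta-|\zeta|^2$. Summing over the $n$ eigenvalues,
\[
|\det DT|\ge\exp\big(-s\dv h-ns^2A^2\big).
\]
For the $\mathcal N(\mathbf 0,\mathbf I)$ density $\phi$, expanding the square gives
\[
\phi(T(\bw))\ge\phi(\bw)\exp\big(s\,\bw^Th-ns^2A^2/2\big).
\]
Multiply these two inequalities and integrate over $B$. By Fact \ref{fact:cov}, the left side integrates to $\int_{T(B)}\phi\le1$. Therefore
\[
\ex\big[e^{sZ}\mathsf 1_{\{\bw\in B\}}\big]\le e^{3ns^2A^2/2}.
\]
For $t\le3A$, Markov's inequality with $s=\pm t/(6A^2)$ gives the claim. For $t>3A$ the probability is zero, because $|Z|\le\norm{\bw}\norm{h}+n\norm{Dh}\le3An$ almost everywhere on $B$.
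\end{proof}

\subsection{Proof of Lemma \ref{lem:eb}}\label{sec:proof_eb}

In \eqref{eq:m}, write $z:=ce^{-ax^2/2}$, so that $m=a/(1+z)\in[0,1]$. Since $\partial_da=1/d^2$ and $\partial_dc=c/(2d)$,
\[
x\,\partial_xm=\frac{a\cdot ax^2z}{(1+z)^2},\qquad
\partial_dm=\frac{1}{d^2(1+z)}+\frac{ax^2z}{2d^2(1+z)^2}-\frac{az}{2d(1+z)^2}.
\]
The inequality $ue^{-u/2}\le1$ gives $ax^2z\le c$. Hence the first two terms of $\partial_dm$ have a sum in $[0,(1+c)/d]$, and the subtracted term lies in $[0,1/d]$. We obtain, uniformly in $x$,
\begin{equation}\label{eq:derivs}
|\partial_x(xm)|\le1+c\le\frac{\sqrt d}{\e},\qquad
|\partial_dm|\le\frac{1+c}{d}\le\frac{1}{\e\sqrt d}.
\end{equation}

The function $m$ is smooth and $d_\by$ is locally Lipschitz, so $\bsth_{EB}$ is locally Lipschitz. Off the sphere $\norm{\by}^2=n$, the chain rule gives
\begin{equation}\label{eq:jacobian}
D\bsth_{EB}=\diag\big(\partial_x(xm)(y_i,d_\by)\big)+\bv\,(\nabla d_\by)^T,\qquad v_i:=y_i\,\partial_dm(y_i,d_\by).
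\end{equation}
Inside the sphere, $\nabla d_\by=\mathbf 0$. Outside it, $\nabla d_\by=2\by/(n\e)$ and $\norm{\by}^2/n\le d_\by$. In both cases \eqref{eq:derivs} yields
\begin{equation}\label{eq:jacbound}
\norm{\bv}\,\norm{\nabla d_\by}\le\frac{2\sqrt{d_\by}}{\e^2},\qquad\text{and hence}\qquad
\norm{D\bsth_{EB}}\le\frac{3\sqrt{d_\by}}{\e^2}.
\end{equation}
By Assumption B, $\norm{\by}\le(\beta+2)r\sqrt n$. Thus $\e\,d_\by\le\max(1,\norm{\by}^2/n)\le(\beta+2)^2r^2$, and \eqref{eq:jacbound} gives $\norm{Df}\le Mr$. Finally, $0\le m\le1$ implies $\norm{f}\le\norm{\by}+\norm{\bst}\le Mr\sqrt n$. \qed

\subsection{Proof of Lemma \ref{lem:conc}}\label{sec:proof_conc}

Let $\Pi$ be the Euclidean projection onto $B$, and let $\ell:=\ex\norm{f(\Pi\bw)}^2\in[0,M^2n]$. We first bound the tail of $X$, where $X$ is either $\hat R-L$ or $L-\ell$. Since $\norm{\bw}\le2r\sqrt n$, the map $h=\bw-2f$ satisfies
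\begin{equation}\label{eq:h}
\norm{h}\le4Mr\sqrt n,\qquad\norm{Dh}\le4Mr.
\end{equation}

\textbf{Inside the ball}: Here $r=1$. For $X=\hat R-L$, use \eqref{eq:identity} and Lemma \ref{lem:div} with $A=4M$. For $X=L-\ell$, note that the gradient $2(Df)^Tf$ of $\norm{f}^2$ has norm at most $2M^2\sqrt n$ on $B$. As $\Pi$ is $1$-Lipschitz, Fact \ref{fact:gauss} applies with $A=2M^2\sqrt n$ to $\norm{f(\Pi\bw)}^2$, which equals $L$ on $B$. In both cases,
\begin{equation}\label{eq:inside}
\prb(|X|\ge nt,\ \bw\in B)\le2e^{-nt^2/(128M^4)}.
\end{equation}

\textbf{Outside the ball}: Here $r^2n=\norm{\bw}^2/4$. By \eqref{eq:identity}, \eqref{eq:regular} and \eqref{eq:h},
\[
|\hat R-L|\le\norm{\bw}\norm{h}+n\norm{Dh}\le12Mr^2n,\qquad|L-\ell|\le M^2r^2n,
\]
so $|X|\le3M^2\norm{\bw}^2$. If also $|X|\ge nt$, then $\norm{\bw}^2$ is at least both $4n$ and $nt/(3M^2)$, and hence at least their average. Since $\ex e^{\norm{\bw}^2/4}=2^{n/2}\le e^{n/2}$, Markov's inequality gives
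\begin{equation}\label{eq:outside}
\prb(|X|\ge nt,\ \bw\notin B)\le\prb\Big(\norm{\bw}^2\ge2n+\frac{nt}{6M^2}\Big)\le e^{-nt/(24M^2)}.
\end{equation}

Adding \eqref{eq:inside} and \eqref{eq:outside} and using Lemma \ref{lem:tails}(a), both $\hat R-L$ and $L-\ell$ belong to $\T(1/(256M^4))$. Lemma \ref{lem:tails}(c) then handles $L-R=(L-\ell)-\ex(L-\ell)$, and Lemma \ref{lem:tails}(b) handles $\hat R-R=(\hat R-L)+(L-R)$. \qed

\begin{note}\label{note:centers}
The theorems of \cite{SV} assert only that suitable $R_1$ and $R_2$ exist, so they are now proved. The explicit values constructed there can also be recovered. They come from the separable rule $\bar\theta_i:=y_i\,m(y_i,\bar d)$, where $\bar d:=1+\norm{\bst}^2/(n\e)$.

The number $R_2$ is the risk of $\bar{\bst}$. By \eqref{eq:derivs},
\[
\norm{\bsth_{EB}-\bar{\bst}}\le\frac{\norm{\by}\,|d_\by-\bar d|}{\e}
\le\frac{\norm{\by}\,\big|\norm{\bw}^2-n+2\bst^T\bw\big|}{n\e^2}.
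\]
Both factors in the last numerator have $L^4$ norm $\mathcal O(\sqrt n)$, so $|\sqrt{R_{EB}}-\sqrt{R_2}|=\mathcal O(1)$. Both risks are $\mathcal O(n)$, and therefore $R_2=R_{EB}+\mathcal O(\sqrt n)$.

The number $R_1$ is the expected SURE of $\bar{\bst}$ plus $2\,\ex[\bv^T\nabla d_\by]$. The first term equals $R_2$ because SURE is unbiased \cite{stein}, and the second is $\mathcal O(1)$ by \eqref{eq:jacbound}. As in the proof of Lemma \ref{lem:tails}(c), moving the center by $\mathcal O(\sqrt n)$ changes only $k$. So Theorem \ref{thm:eb} gives \eqref{eq:SV} for these values as well.
\end{note}

\end{document}
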